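# A short proof of mirror symmetry for simplicial skeleta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzarkov and Kerr identified the partially wrapped Fukaya category of the skeleton of a simplicial complex with the derived category of a quasi-affine toric variety. We prove the local, equivariant and non-equivariant forms of this equivalence together. One explicit Hamiltonian computes the morphisms we need, and one expanding sphere supplies the exact triangles. We use no microlocal sheaves, Künneth theorem, stop removal or descent theorem, and we count no holomorphic discs.

## 1. Introduction

### 1.1. Statement

Fix a field $k$ and a simplicial complex $K$ on $[n]=\{1,\dots,n\}$, with $\emptyset\in K$. Vectors are compared coordinatewise, and $e_I=\sum_{i\in I}e_i$. We write $\langle\cdots\rangle$ for closure under shifts, cones and isomorphism. Put
$$Y=\{z\in\mathbb A^n:\ \{i:z_i=0\}\in K\}.$$

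To treat all cases at once, fix a pair $(B,\Gamma)$ of one of two kinds:

* $B=\prod B_i\subset\mathbb Z^n$ is a product of finite nonempty intervals, and $\Gamma=0$;
* $B=\mathbb Z^n$, and $\Gamma\subset\mathbb Z^n$ is any subgroup.

**Coherent side.** Let $G\subset\mathbb G_m^n$ be the subgroup with character group $\mathbb Z^n/\Gamma$. Set
$$\mathcal D(B,\Gamma)=\langle\mathcal O(a):a\in B\rangle\subset D^b\mathrm{Coh}^G(Y).$$

**Symplectic side.** Put $Z_i=\{-m: m,m+1\in B_i\}$. The *walls* $\{x_i\in Z_i\}$ cut $\mathbb R^n$ into open *chambers* $C_a\supset -a+(0,1)^n$, one for each $a\in B$. The skeleton is
$$\mathbb L=\{(x,p)\in T^*\mathbb R^n:\ p\ge0,\ \operatorname{supp}p\in K,\ x_i\in Z_i\text{ for all }i\in\operatorname{supp}p\}.$$
Let $Q=\mathbb R^n/\Gamma$. We write $\Lambda$ both for the boundary of $\mathbb L$ at infinity and for its image in $S^*Q$. Let $\mathcal W$ be the Fukaya category of $T^*Q$, partially wrapped with stop $\Lambda$.

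Following [KK], let $\mathcal F(B,\Gamma)\subset\operatorname{Tw}\mathcal W$ be generated by the Lagrangian discs transverse to the skeleton at its smooth points. These are the cotangent fibres disjoint from $\Lambda$ and the linking discs of $\Lambda$. Let $F_a$ be the cotangent fibre over $-a+(\frac12,\dots,\frac12)$.

**Theorem.**

1. *There is a quasi-equivalence $\mathcal F(B,\Gamma)\simeq\mathcal D(B,\Gamma)$ taking $F_a$ to $\mathcal O(a)$. If $B=\mathbb Z^n$, the right side is all of $D^b\mathrm{Coh}^G(Y)$.*
2. *The category $\mathcal F(\mathbb Z^n,0)$ is the homotopy colimit of the local categories $\mathcal F(\square,0)$. Here $\square$ runs over the unit cubes $\{a+e_J:J\subset I\}$ of all dimensions, ordered by inclusion.*

The three mirror theorems of [KK] are these cases of part 1.

| $B$ | $\Gamma$ | skeleton | mirror |
|---|---|---|---|
| $\{0,1\}^n$ | $0$ | $L_K\subset T^*\mathbb R^n$ | $D^{eq}_{loc}(Y)$ |
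| $\mathbb Z^n$ | $0$ | $L_K+\mathbb Z^n$ | $D^{eq}(Y)$ |
| $\mathbb Z^n$ | $\mathbb Z^n$ | its image in $T^*T^n$ | $D^b\mathrm{Coh}(Y)$ |

We include part 2 because [KK] define the equivariant Fukaya category as this colimit. Other choices of $\Gamma$ give a mirror to every smooth toric variety, through its Cox presentation $[Y/G]$.

**Foundations.** We use the now standard definition of $\mathcal W$, due to Ganatra, Pardon and Shende [GPS1, GPS2], as do the later proofs listed below. It does not depend on a choice of wrapping Hamiltonian. In [KK], Floer theory is set up separately, using a smoothing of the squared distance to the skeleton. We neither use that construction nor prove a comparison between the two definitions.

### 1.2. Earlier proofs, and what is new

Katzarkov and Kerr [KK] construct compatible smoothings of the squared distance, prove an embedding theorem for links of faces, and classify "$K$-monomial" categories. This gives the local theorem. They sketch the passage to the global theorems.

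The skeleton comes from Fang, Liu, Treumann and Zaslow [FLTZ]. Kuwagaki's coherent–constructible correspondence [Ku], combined with the comparison of sheaves and Fukaya categories in [GPS3], gives mirror symmetry for a larger class of toric stacks.

Hanlon and Hicks [HH], building on [Ab, Ha], give a Floer-theoretic proof for smooth projective toric varieties. They reach quasi-projective ones by stop removal. See [BHH] for semiprojective stacks.

The simplest proof we know is Shende's [Sh]. He computes the case of $\mathbb A^1$, passes to $\mathbb A^n$ by a Künneth theorem, and passes to $Y$ by deleting microsupport. He obtains equivariance from 1-affineness, and Fukaya categories from [GPS3]. He notes that the argument can be translated into Floer theory. The corresponding tools there are the Künneth embedding and the stop removal theorem of [GPS2].

**What is new here is the proof.** Beyond the basic properties of the definition of $\mathcal W$, it uses one symplectic theorem, the wrapping exact triangle. That triangle is already an input to stop removal and to [GPS3], so our symplectic inputs are a proper subset of those in either version of Shende's argument. The proof rests on two observations.

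* It is enough to compute $\operatorname{Hom}^*(F_a,F_b)$ when $\{i:a_i>b_i\}$ is a face of $K$, even for the global theorems.
* For such pairs, Hamilton's equations for the function (1) below leave at most one chord.

Several ideas are borrowed. The poset of faces and the Koszul relations appear in [KK]. Our "windows" are analogues of those in [Se, HZ]. Arranging for at most one intersection point, and obtaining triangles from conormals of balls, are methods of [GPS3].

## 2. What we use from Floer theory

Lagrangians are exact, conical at infinity, and have compact projection to $Q$. They carry gradings and pin structures. If $Q$ is noncompact, it is the interior of $T^d\times D^{n-d}$, whose cotangent bundle is a Liouville sector. Our convention is $\dot x=\partial_pH$, $\dot p=-\partial_xH$.

**(F1) Isotopies and functoriality** ([GPS1, §3], [GPS2, §2]). An isotopy that avoids $\Lambda$ at infinity gives an isomorphism in $\mathcal W$. A positive isotopy from an object $L$ to an object $L^+$ gives a continuation morphism $L^+\to L$, even if it crosses $\Lambda$. Forgetting the stop is a functor, and it makes this morphism invertible. Open inclusions of base manifolds, compatible with the stops, induce functors that preserve continuation morphisms.

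**(F2) Morphisms** ([GPS1, Lemmas 3.29 and 3.37], [GPS2, §2]). Suppose $\partial_\infty L_t$ follows a complete Reeb flow of a contact form on $S^*Q\setminus\Lambda$. Then
$$\operatorname{Hom}^*(L_0,M)=\varinjlim_t HF^*(L_t,M).$$
For compact $L_0$ this is just $HF^*(L_0,M)$.

**(F3) The wrapping exact triangle** ([GPS2, Theorem 1.10]). Suppose a positive isotopy from $L$ to $L^+$ crosses $\Lambda$ once, transversely, at a smooth Legendrian point. Then there is an exact triangle $L^+\to L\to D\to$, where $D$ is the linking disc at that point. Up to isomorphism and shift, $D$ depends only on the component of the smooth locus.

**Lifts.** For contractible Lagrangians in $T^*Q$ with chosen lifts to $T^*\mathbb R^n$, an intersection point has a *weight* in $\Gamma$: the deck transformation relating its two lifts. Floer operations add weights, since discs lift, and continuation elements are homogeneous. As $\mathcal W$ is defined by inverting continuation elements, its morphism complexes inherit this grading.

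Let $\widetilde{\mathcal W}$ have the lifts as objects and the weight-zero parts as morphisms. Then $\Gamma$ acts strictly, and we normalize the action so that $\gamma F_a=F_{a+\gamma}$. On these objects $\mathcal W$ is the *orbit category*:
$$\mathcal W(L,M)=\bigoplus_{\gamma\in\Gamma}\widetilde{\mathcal W}(L,\gamma M).$$

The morphisms in (F1) have weight zero for lifted isotopies, and (F2) holds weight by weight. We apply (F3) only over small balls in $Q$. Such a triangle is pushed forward from the cotangent bundle of the ball, where all weights are zero, so it holds in $\widetilde{\mathcal W}$.

## 3. A recognition principle

Let $S=k[z_1,\dots,z_n]$, graded by $\mathbb Z^n$. The free modules $P_a=S(a)$, $a\in B$, form the linearization $k[B]$ of the poset $B$. Put $\mathcal P_B=\operatorname{Tw}k[B]$.

When $b,b+e_I\in B$, the Koszul complex $\kappa_{b,I}\in\mathcal P_B$ has terms $P_{b+e_J}$ for $J\subset I$. It resolves $(S/(z_i:i\in I))(b+e_I)$. Put
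$$\mathcal N_B=\langle\kappa_{b,I}:I\notin K\rangle.$$

**Proposition 1.** *Let $\mathcal E$ be an $A_\infty$-category with objects $E_a$, $a\in B$, and a strict $\Gamma$-action with $\gamma E_a=E_{a+\gamma}$. Assume:*

* **(A1)** *For $a\le b$, the space $\operatorname{Hom}^*(E_a,E_b)$ has a basis consisting of one class $z_{ab}$ of degree zero. These classes satisfy $z_{bc}z_{ab}=z_{ac}$ and $\gamma z_{ab}=z_{a+\gamma,b+\gamma}$.*
* **(A2)** *$\operatorname{Hom}^*(E_a,E_b)=0$ if $\{i:a_i>b_i\}$ is a nonempty face of $K$.*
* **(A3)** *If $I\notin K$ and $a,a+e_I\in B$, then $E_{a+e_I}\in\langle E_{a+e_J}:J\subsetneq I\rangle$.*

*Then $\operatorname{Tw}\mathcal E$ and $\mathcal P_B/\mathcal N_B$ are related by a zigzag of strictly $\Gamma$-equivariant quasi-equivalences matching $E_a$ with $P_a$.*

*Proof.* Replacing $\mathcal E$ by its Yoneda image, we may assume it is a dg category. Define a dg subcategory $\mathcal E'$ by taking the morphism complex from $E_a$ to $E_b$ to be $\tau_{\le0}\mathcal E(E_a,E_b)$ if $a\le b$, and zero otherwise. By (A1), passing to $H^0$ is a quasi-equivalence $\mathcal E'\to k[B]$. So the zigzag $k[B]\leftarrow\mathcal E'\to\mathcal E$ gives an exact functor
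$$\Phi:\mathcal P_B\to\operatorname{Tw}\mathcal E,\qquad P_a\mapsto E_a.$$

First suppose that $B$ is finite, with least element $c$. Define the *window*
$$\Omega=\{a\in B:\operatorname{supp}(a-c)\in K\}.$$

(i) *For $a\in\Omega$, the functor $\Phi$ is an isomorphism on $\operatorname{Hom}^*(P_a,-)$.* For any $b\in B$, the set $\{i:a_i>b_i\}$ lies in $\operatorname{supp}(a-c)$, so it is a face. Apply (A1) if it is empty, and (A2) otherwise.

(ii) *The objects indexed by $\Omega$ generate both $\operatorname{Tw}\mathcal E$ and $\mathcal P_B/\mathcal N_B$.* If $b\notin\Omega$, apply (A3) with $I=\operatorname{supp}(b-c)$ and $a=b-e_I$, and induct on $\sum_i(b_i-c_i)$. The quotient satisfies (A3) by its definition.

(iii) *For $a\in\Omega$ and $I\notin K$, we have $\operatorname{Hom}^*(P_a,\kappa_{b,I})=0$.* This space is the part of $S/(z_i:i\in I)$ of degree $b+e_I-a$. Since $I$ is not a face, some $i\in I$ has $a_i=c_i\le b_i$. Any monomial of that degree is divisible by $z_i$.

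By (i) and (iii), $\Phi(\kappa_{b,I})$ receives no morphisms from the generators in (ii). It is therefore zero, and $\Phi$ factors through $\mathcal P_B/\mathcal N_B$. Consider
$$\langle P_a:a\in\Omega\rangle\longrightarrow\mathcal P_B/\mathcal N_B\longrightarrow\operatorname{Tw}\mathcal E.$$
The first arrow is an equivalence by (ii) and (iii). The composite is an equivalence by (i) and (ii). Hence so is the second arrow.

For $B=\mathbb Z^n$, take the union over finite boxes. The functor $\Phi$ is already defined on all of $\mathcal P_B$. Every twisted complex, and every roof representing a morphism in the quotient, lies in a finite box. So the same conclusion holds.

For equivariance, let $\mathcal N'\subset\operatorname{Tw}\mathcal E'$ be the preimage of $\mathcal N_B$, and let $\mathcal Z\subset\operatorname{Tw}\mathcal E$ consist of the zero objects. Our equivalence is the zigzag of dg quotients [Dr]
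$$\mathcal P_B/\mathcal N_B\leftarrow(\operatorname{Tw}\mathcal E')/\mathcal N'\to(\operatorname{Tw}\mathcal E)/\mathcal Z\leftarrow\operatorname{Tw}\mathcal E.$$
Each construction used is canonical, so it commutes strictly with $\Gamma$. ∎

## 4. Line bundles

**Lemma 2.** *The objects $\mathcal O(a)\in D^b\mathrm{Coh}^{\mathbb G_m^n}(Y)$ satisfy (A1)–(A3).*

*Proof.* This is the standard toric Čech calculation. Cover $Y$ by the affine sets $U_\tau=\{z_i\ne0\text{ for }i\notin\tau\}$, $\tau\in K$. The Čech complex $R$ of $\mathcal O_Y$ is a $\mathbb Z^n$-graded dg algebra. The complexes $\hom(\mathcal O(a),\mathcal O(b))=R_{b-a}$ form a dg model with a strict translation action.

The monomial $z^m$ is regular on $U_{\tau_0}\cap\dots\cap U_{\tau_q}$ unless some $i$ with $m_i<0$ belongs to every $\tau_j$. Thus $R_m=C^*(\Delta,\Delta_m;k)$. Here $\Delta$ is the simplex with vertex set $K$, and $\Delta_m$ is the union, over $i$ with $m_i<0$, of the simplices spanned by $\{\tau:i\in\tau\}$.

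If $m\ge0$, then $\Delta_m$ is empty and $H^*R_m=k\,z^m$. This gives (A1). If $\sigma=\{i:m_i<0\}$ is a nonempty face, then $\Delta_m$ is a cone with apex $\sigma$. This gives (A2).

For $I\notin K$, the functions $z_i$, $i\in I$, have no common zero on $Y$. Their Koszul complex is therefore exact, which gives (A3). ∎

## 5. Morphisms between cotangent fibres

Let $\psi(u)=ue^{-1/u}$ for $u>0$, and $\psi(u)=0$ for $u\le0$. This function is smooth and convex, with $\psi(u)\le|u|$ and $u\psi'(u)\ge\psi(u)$. Choose smooth functions $w_i:\mathbb R\to[0,1]$ with bounded derivative and zero set $Z_i$. In the periodic case take $w_i(x)=\sin^2\pi x$. Define
$$H(x,p)=\sum_i\psi(-p_i)+\sum_iw_i(x_i)\psi(p_i)+\sum_{I\notin K}\prod_{i\in I}\psi(p_i).\tag{1}$$
Then $H\ge0$ is $\Gamma$-invariant and vanishes exactly on $\mathbb L$. Hamilton's equations are
$$\dot p_i=-w_i'(x_i)\psi(p_i),\qquad
\dot x_i=-\psi'(-p_i)+\psi'(p_i)\Big(w_i(x_i)+\sum_{i\in I\notin K}\ \prod_{j\in I\setminus i}\psi(p_j)\Big).\tag{2}$$

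We have $|\dot p_i|\le C|p_i|$, and $|\dot x|$ is bounded in terms of $|p|$. So the flow is complete, and **the sign of each $p_i$ is constant along an orbit**. Moreover $\dot x_i\ge0$ if $p_i\ge0$, and $\dot x_i\le0$ if $p_i\le0$.

**The wrapping.** Since $p\cdot\partial_pH\ge H$, the function $H$ increases from $0$ to $\infty$ along each cotangent ray outside $\mathbb L$. Hence $\{H=1\}$ is identified with $S^*\mathbb R^n\setminus\Lambda$, and $p\,dx$ restricts to a contact form on it. The Reeb field is $X_H/(p\cdot\partial_pH)$. It is complete, because the denominator is at least $1$.

Define $r>0$ off $\mathbb L$ by $H(x,p/r)=1$. It is homogeneous of degree one in $p$ and generates this Reeb flow. Choose a smooth convex function $f$ that vanishes on $[0,1]$ and has slope $1$ near infinity. Let $\phi^t$ be the flow of $f(r)$, extended by zero over $\mathbb L$. Its nonconstant orbits are orbits of $H$, up to positive rescaling of $p$ and positive reparametrization of time.

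If $x$ lies in a chamber, then $f(r)$ is proper on the fibre $T_x^*$. So $\phi^t(T_x^*)$ is conical at infinity and is a wrapping as in (F2).

**Lemma 3.** *Suppose $\sigma=\{i:a_i>b_i\}\in K$. In $\widetilde{\mathcal W}$, the space $\operatorname{Hom}^*(F_a,F_b)$ is zero if $\sigma\neq\emptyset$. It has dimension at most one if $\sigma=\emptyset$.*

*Proof.* By (F1), we may use the fibres over any $x\in C_a$ and $y\in C_b$. For $i\in\sigma$ we have $x_i<y_i$, with a wall in between. Choose the points so that $x_j>y_j$ for every $j\notin\sigma$.

By Sard's theorem, we may also assume that the images of $\phi^t(T_x^*)$ and $T_y^*$ in $T^*Q$ are transverse for all $t\in\mathbb N$. In particular, they are disjoint at infinity. By (F2), it suffices to bound the number of points of $\phi^t(T_x^*)\cap T_y^*$ in $T^*\mathbb R^n$.

Such a point gives an orbit of (2) from $T_x^*$ to $T_y^*$. The signs of the displacements force
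$$p_i>0\ \ (i\in\sigma),\qquad p_j<0\ \ (j\notin\sigma).$$

Suppose there is an index $i\in\sigma$. Every non-face contains some $j\notin\sigma$, so all the products in the equation for $\dot x_i$ vanish. This leaves
$$\dot x_i=\psi'(p_i)\,w_i(x_i).$$
Each point of $Z_i$ is a constant solution of this equation, so $x_i$ cannot cross a wall. Thus there are no intersection points.

Suppose $\sigma=\emptyset$. The orbit then lies in the region where all $p_j<0$. There $r$ depends only on $p$. It is the gauge function of the convex set $\{p\le0:\sum_j\psi(-p_j)\le1\}$, so it is convex. The intersection points are the critical points of the convex function
$$p\longmapsto t\,f(r(p))-(y-x)\cdot p$$
on the open negative orthant. They form a convex set, which is discrete by transversality. So there is at most one. ∎

To obtain the products, we test against a zero section. We also need the following Lagrangians. If $h:\mathbb R^n\to\mathbb R$ is smooth, and homogeneous of degree one for $|p|\ge1$, put
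$$L_h=\{(\nabla h(p),p):p\in\mathbb R^n\}.$$
This is a Lagrangian plane, conical at infinity, which embeds in $T^*Q$. The function $h=x\cdot p$ gives $T_x^*$. By Euler's identity, an isotopy $L_{h_t}$ is positive exactly when $\partial_th_t>0$ at infinity.

**Lemma 4.** *With suitable gradings, the objects $F_a\in\widetilde{\mathcal W}$ satisfy (A1) and (A2).*

*Proof.* Lemma 3 gives (A2). For (A1), identify $Q$ with an open subset of a closed torus $T$. Forget the stop, push forward to $T^*T$, and take morphisms from the zero section. This defines a functor
$$V=HF^*(T,-)$$
from $H^*\mathcal W$ to graded vector spaces. By (F1), it inverts continuation morphisms.

A fibre meets the zero section once, so $V(F_a)$ is one-dimensional. Grade $F_a$ so that this space lies in degree zero, and choose a basis vector $v_a$. Make these choices in $T^*Q$, so that they are $\Gamma$-invariant.

Let $a\le b$. Choose $x\in C_a$ and $y\in C_b$ with $x_i>y_i$ for all $i$. Then $x\cdot p>y\cdot p$ for every nonzero $p\ge0$. A partition of unity on the unit sphere gives a function $h$ such that, for $|p|\ge1$,
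$$h(p)=x\cdot p\ \text{ near }\{p\ge0\},\qquad h(p)>y\cdot p\ \text{ everywhere}.$$

The stop lies in $\{p\ge0\}$, so linear interpolation from $x\cdot p$ to $h$ avoids it. Hence $L_h\cong F_a$. Linear interpolation from $y\cdot p$ to $h$ is positive. Its continuation morphism gives a class
$$F_a\cong L_h\longrightarrow T_y^*\cong F_b$$
of weight zero, which $V$ sends to an isomorphism.

By Lemma 3, the graded map
$$V:\operatorname{Hom}^*_{\widetilde{\mathcal W}}(F_a,F_b)\to\operatorname{Hom}(kv_a,kv_b)$$
is therefore bijective. Let $z_{ab}$ be the class that sends $v_a$ to $v_b$. It has degree zero, and both identities in (A1) follow from its uniqueness. ∎

## 6. Triangles from an expanding sphere

Consider the points of $\Lambda$ at which $x_j\notin Z_j$ for every $j$ outside $\sigma=\operatorname{supp}p$. They are dense in $\Lambda$. Near such a point, $\Lambda$ is the smooth Legendrian given by
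$$x_i=\text{const}\ \ (i\in\sigma),\qquad p_j=0\ \ (j\notin\sigma).\tag{3}$$
These points fall into connected pieces $\Lambda_{a,\sigma}$, indexed by $\emptyset\ne\sigma\in K$ and $a$ with $a,a+e_\sigma\in B$. The piece $\Lambda_{a,\sigma}$ lies over the open common face of $C_a$ and $C_{a+e_\sigma}$. Let $D_{a,\sigma}$ be its linking disc, and put $D_{a,\emptyset}=F_a$.

By density and (F1), every generator of $\mathcal F(B,\Gamma)$ is isomorphic, up to shift, to the image of some $D_{a,\sigma}$.

**Lemma 5.** *The objects $F_a\in\widetilde{\mathcal W}$ satisfy (A3), and they generate every $D_{a,\sigma}$.*

*Proof.* Let $a,a+e_I\in B$. We claim:

$(*)$ *$F_{a+e_I}$ is an iterated cone of shifts of the objects $D_{a,\sigma}$ with $\sigma\subset I$ and $\sigma\in K$, each used exactly once.*

We may assume $I\neq\emptyset$. Define a point $o$ by $o_i=-a_i$ for $i\in I$ and $o_j=-a_j+\frac12$ otherwise. Choose a small vector $y\ge0$ with support $I$, whose coordinate projections $y_\sigma$, $\sigma\subset I$, have distinct lengths. Then $o+y\in C_a$ and $o-y\in C_{a+e_I}$.

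Let $N(s,t)=L_h$ for $h(p)=(o+sy)\cdot p-t|p|$, with $|p|$ smoothed near zero. At infinity it is the inward conormal of a sphere:
$$\partial_\infty N(s,t)=\{(o+sy-tu,\ u):|u|=1\}.$$
Expand the sphere, move its centre, and shrink it, by following the segments
$$(s,t):\quad(1,0)\to(1,2|y|)\to(-1,2|y|)\to(-1,0).$$
This is an isotopy from $T^*_{o+y}\cong F_a$ to $T^*_{o-y}\cong F_{a+e_I}$. It takes place over a small ball about $o$, in which the only walls are $x_i=o_i$ for $i\in I$.

The point with parameter $u$ lies in $\Lambda$ exactly when $u\ge0$, its support $\sigma$ is a face contained in $I$, and
$$tu=s\,y_\sigma.$$
On the second segment this is impossible, because $t>|y|$. On the third it is impossible, because $s<0$. On the first it happens once for each nonempty face $\sigma\subset I$, at time $t=|y_\sigma|$, and at a point of $\Lambda_{a,\sigma}$.

These crossings are transverse. Indeed, in the coordinate $v=tu$ on the trace of the isotopy, equations (3) become $v_i=y_i$ for $i\in\sigma$ and $v_j=0$ for $j\notin\sigma$. The first segment, run backwards, is a positive isotopy. So (F3) proves $(*)$.

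Now apply $(*)$ with $I=\sigma\in K$. Since $D_{a,\sigma}$ occurs exactly once, it is generated by $F_{a+e_\sigma}$ and the $D_{a,\tau}$ with $\tau\subsetneq\sigma$. By induction on $|\sigma|$,
$$D_{a,\sigma}\in\langle F_{a+e_\tau}:\tau\subset\sigma\rangle.$$
Finally, apply $(*)$ with $I\notin K$. Every $\sigma$ that occurs is a proper subset of $I$, so (A3) follows. ∎

## 7. Proof of the theorem

**Part 1.** By Lemmas 2, 4 and 5, Proposition 1 applies both to the line bundles $\mathcal O(a)$ and to the fibres $F_a\in\widetilde{\mathcal W}$. These two categories are therefore $\Gamma$-equivariantly quasi-equivalent. Hence their orbit categories are quasi-equivalent.

On the symplectic side, the orbit category is the full subcategory of $\mathcal W$ on the $F_a$. It generates $\mathcal F(B,\Gamma)$ by Lemma 5. On the coherent side, the orbit category has morphism complexes
$$\bigoplus_{\gamma\in\Gamma}R_{b-a+\gamma}=R\!\operatorname{Hom}_G(\mathcal O(a),\mathcal O(b)).$$
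Taking twisted complexes gives $\mathcal F(B,\Gamma)\simeq\mathcal D(B,\Gamma)$.

Now let $B=\mathbb Z^n$. Every $G$-equivariant coherent sheaf on $Y$ is the restriction of a finitely generated $\mathbb Z^n/\Gamma$-graded $S$-module. Such a module has a finite graded free resolution. To see this, homogenize a presentation with a new variable $z_0$, apply Hilbert's syzygy theorem for the grading by $(\mathbb Z^n/\Gamma)\times\mathbb Z$, and set $z_0=1$. Thus the $\mathcal O(a)$ generate $D^b\mathrm{Coh}^G(Y)$.

**Part 2.** For a unit cube $\square$, take the interior of the union of the closed chambers $\overline C_b$, $b\in\square$, of the periodic arrangement. A coordinatewise diffeomorphism identifies this open box with $\mathbb R^n$ carrying the walls of $\square$. So its category is $\mathcal F(\square,0)$. The inclusions of these boxes define the diagram in the statement and its map to $\mathcal F(\mathbb Z^n,0)$.

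Each functor $\mathcal F(\square,0)\to\mathcal F(\mathbb Z^n,0)$ preserves fibres and the continuation morphisms of Lemma 4. By (A1) and (A2), it is fully faithful on the window of $\square$. The window generates, so the functor is fully faithful. The functor $\Phi$ of Proposition 1 therefore identifies our diagram with $\square\mapsto\mathcal P_\square/\mathcal N_\square$, mapping to $\mathcal P_{\mathbb Z^n}/\mathcal N_{\mathbb Z^n}$.

An exact functor out of $\mathcal P_B/\mathcal N_B$ is the same as a homotopy coherent diagram on the poset $B$ in which every unit cube in a non-face direction $I$ has zero total cone. The poset $\mathbb Z$ is the free category on its unit edges. So a diagram on $\mathbb Z$ is the same as a compatible family of diagrams on its edges and vertices. Applying this in each coordinate, a diagram on $\mathbb Z^n$ is the same as a compatible family of diagrams on its unit cubes. The vanishing condition is imposed one cube at a time. This is the universal property of the homotopy colimit. ∎

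**Remarks.**

1. For $B=\{0,1\}^n$, the window is the poset of faces of $K$. So both local categories are $\operatorname{Tw}k[K]$, where $k[K]$ is the linearized face poset, as in [KK].
2. Allowing direct summands in "generate" changes nothing. The category $D^b\mathrm{Coh}^G(Y)$ is idempotent complete, and for finite $B$ the window is a full exceptional collection.
3. For compact $Q$, the generation theorem [GPS2, Theorem 1.13] shows that $\mathcal F(B,\Gamma)$ is all of $\operatorname{Tw}\mathcal W$. This is not part of the statement in [KK], and we did not use it.
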